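\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\tw}{tw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf The Dominating Hadwiger Conjecture\\ holds with bounded defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dominating $K_t$-model is a sequence of $t$ disjoint connected sets of
vertices, each of which dominates all the later ones. We prove that graphs
with no dominating $K_t$-model are $(t-1)$-list-colourable with bounded
defect. The number of colours is optimal. This settles the defective version
of the Dominating Hadwiger Conjecture of Illingworth and Wood, and extends a
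theorem of Edwards, Kang, Kim, Oum and Seymour on $K_t$-minor-free graphs. We
also obtain bounded clustering with $t-1$ colours, provided that the
tree-width is bounded or that an arbitrarily small proportion of the vertices
may be left uncoloured.
\end{abstract}

\section{Introduction}
\label{Intro}

Hadwiger's Conjecture asserted that $K_t$-minor-free graphs are
$(t-1)$-colourable. It has recently been disproved~\cite{OpenAI}, although
Norin~\cite{Norin} showed that fewer than $3t$ colours suffice;
see~\cite{Wood26} for an account of these developments. The value $t-1$ is
nevertheless correct when each vertex may have a bounded number of neighbours
of its own colour. This paper shows that the same is true under a much weaker
hypothesis than excluding a minor.

Let $G$ be a graph.\footnote{Graphs are finite and simple. A set
$A\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[A]$ is
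connected. We write $N(A)$ for the set of vertices outside $A$ that have a
neighbour in $A$, and $\tw(G)$ for the tree-width of $G$.} A set
$A\subseteq V(G)$ \emph{dominates} a set $B$ if $B\subseteq N(A)$. A
\emph{dominating $K_t$-model} in $G$ is a sequence $(T_1,\dots,T_t)$ of
pairwise disjoint connected sets such that $T_i$ dominates $T_j$ whenever
$i<j$. Illingworth and Wood~\cite{IW} introduced this notion. They proposed
the \emph{Dominating Hadwiger Conjecture}, that graphs with no dominating
$K_t$-model are $(t-1)$-colourable.

A dominating $K_t$-model gives a $K_t$-minor, but the converse is far from
true. In a dominating $K_t$-model, both ends of any edge between $T_{t-1}$ and
$T_t$ have degree at least $t-1$. So subdividing each edge of an arbitrary
graph produces a graph with no dominating $K_4$-model. In particular, graphs
with no dominating $K_4$-model exclude no fixed minor or topological minor,
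and do not have bounded expansion.

The counterexample to Hadwiger's Conjecture also refutes the dominating
version, which leaves the question of its improper relaxations. A
vertex-colouring has \emph{defect $d$} if each colour class induces a subgraph
of maximum degree at most $d$. It has \emph{clustering $c$} if each component
of such a subgraph has at most $c$ vertices. A graph is
\emph{$k$-list-colourable} with a given defect or clustering if, whenever each
vertex is given a list of $k$ colours, such a colouring can be chosen from the
lists. See~\cite{WoodSurvey} for a survey. The basic result for minors is the
following.

\begin{thm}[Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS}]
\label{EKKOS}
For each integer $t\geq2$, every $K_t$-minor-free graph is $(t-1)$-colourable
with defect $O(t^2\log t)$.
\end{thm}

Van den Heuvel and Wood~\cite{vdHW} lowered the defect to $t-2$. Ossona de
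Mendez, Oum and Wood~\cite{OOW} obtained bounded defect with $t-1$ colours for
graphs with no $K_t$-subdivision. None of these arguments applies to
dominating models. Those in~\cite{EKKOS,OOW} require that subdivisions of
dense graphs are excluded, and the branch sets built in~\cite{vdHW} are merely
pairwise adjacent.

Illingworth and Wood~\cite{IW} raised the problem of finding improper
colourings with $O(t)$ colours for graphs with no dominating $K_t$-model.
Bounds on the average degree cannot by themselves give this many colours by
greedy colouring, since these graphs can have average degree
$\Omega(t\log t)$~\cite{IW}. Our main result solves the defective problem with
the exact number of colours.

\begin{thm}
\label{Defective}
For each integer $t\geq2$, every graph with no dominating $K_t$-model is
$(t-1)$-list-colourable with defect $2^t(t-2)!$.
\end{thm}

With $t-2$ colours no bound on the defect is possible
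(Proposition~\ref{Standard}). We deduce Theorem~\ref{Defective} from a
structural statement. Recall that a graph is \emph{$k$-degenerate} if each of
its non-empty subgraphs has a vertex of degree at most $k$.

\begin{thm}
\label{EdgePartition}
For each integer $t\geq2$, every graph with no dominating $K_t$-model is the
edge-disjoint union of a $(t-2)$-degenerate spanning subgraph and a spanning
subgraph of maximum degree at most $2^t(t-2)!$.
\end{thm}

For $K_t$-minor-free graphs, the proof of Theorem~\ref{EKKOS} gives such a
decomposition with polynomial maximum degree. Dominating models behave
differently here.

\begin{thm}
\label{Exponential}
There exists $\beta>1$ such that for all sufficiently large $t$, some graph
$G$ with no dominating $K_t$-model has the following property: for every
$(t-2)$-degenerate subgraph $D$ of $G$, the graph $G-E(D)$ has maximum degree
at least $\beta^t$.
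\end{thm}

Now consider clustering. Dvo\v{r}\'ak and Norin~\cite{DN} proved that
$K_t$-minor-free graphs of bounded tree-width are $(t-1)$-list-colourable with
bounded clustering. For ordinary colouring, Dujmovi\'c, Esperet, Morin and
Wood~\cite{DEMW} removed the assumption on tree-width. Liu and
Wood~\cite{LW19,LW24} proved that graphs of bounded tree-width with no
$K_{s,r}$ subgraph are $(s+1)$-list-colourable with bounded clustering. Since
$K_{t-1,t-1}$ has a dominating $K_t$-model, their theorem gives $t$ colours in
our setting. We save the last colour, and thereby extend the theorem of
Dvo\v{r}\'ak and Norin.

\begin{thm}
\label{Clustered}
For all integers $t\geq2$ and $k\geq1$ there exists $c\in\NN$ such that every
graph $G$ with $\tw(G)<k$ and no dominating $K_t$-model is
$(t-1)$-list-colourable with clustering $c$.
\end{thm}

For unbounded tree-width, we colour almost all of the vertices.

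\begin{thm}
\label{Almost}
For every integer $t\geq2$ and real $\epsilon>0$ there exists $c\in\NN$ such
that every graph $G$ with no dominating $K_t$-model has a set $X$ of at most
$\epsilon|V(G)|$ vertices for which $G-X$ is $(t-1)$-colourable with
clustering $c$.
\end{thm}

We do not prove that one can take $X=\emptyset$ here. That statement would
contain the theorem of~\cite{DEMW}.

Section~\ref{LowerBounds} contains the lower bounds.
Theorems~\ref{EdgePartition} and~\ref{Defective} are proved in
Sections~\ref{StructureI} and~\ref{ColouringI}. Section~\ref{StructureII}
refines the quasi-tree-partitions of Liu and Wood~\cite{LW24}, and
Section~\ref{ColouringII} proves Theorems~\ref{Clustered} and~\ref{Almost}.

\section{Preliminaries}
\label{Prelims}

We use the following observation repeatedly. If $T$ is connected and
$(T_1,\dots,T_{t-1})$ is a dominating $K_{t-1}$-model in $G[N(T)]$, then
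$(T,T_1,\dots,T_{t-1})$ is a dominating $K_t$-model in $G$.

\begin{lem}
\label{Biclique}
For $s\geq1$, the graph $K_{s,s}$ has a dominating $K_{s+1}$-model.
\end{lem}

\begin{proof}
If the two sides are $\{x_1,\dots,x_s\}$ and $\{y_1,\dots,y_s\}$, take
$(\{x_1,y_1\},\dots,\{x_{s-1},y_{s-1}\},\{x_s\},\{y_s\})$.
\end{proof}

The next lemma is due to Illingworth and Wood~\cite{IW}, and is the dominating
analogue of a theorem of Mader~\cite{Mader}. We include a proof, since our
main lemma uses a similar ordering.

\begin{lem}[\cite{IW}]
\label{Average}
For $t\geq2$, every non-empty graph with no dominating $K_t$-model has average
degree less than $2^{t-2}$.
\end{lem}

\begin{proof}
We use induction on $t$. If $t=2$ then there are no edges. Let $t\geq3$. It
suffices to consider a connected graph $G$, say with $n$ vertices. Choose
$v_1$ arbitrarily. For $1\leq i<n$, let $F_i:=N(\{v_1,\dots,v_i\})$ and let
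$v_{i+1}$ be a vertex of minimum degree in $G[F_i]$. Since
$\{v_1,\dots,v_i\}$ is connected, $G[F_i]$ has no dominating $K_{t-1}$-model.
So $v_{i+1}$ has at most $2^{t-3}-1$ neighbours in $F_i$. For each edge
$v_iv_j$ with $i<j$, either $v_i$ is the first neighbour of $v_j$, or
$i\geq2$ and $v_j\in F_{i-1}$. Hence
$|E(G)|\leq(n-1)+(n-1)(2^{t-3}-1)<2^{t-3}n$.
\end{proof}

We also need a standard property of tree-decompositions.

\begin{lem}
\label{Separate}
If $\tw(G)<k$ and $\emptyset\neq W\subseteq V(G)$, then there is a set $Z$
with $W\subseteq Z\subseteq V(G)$ and $|Z|\leq2k|W|$, such that each component
of $G-Z$ has at most $2k$ neighbours in $Z$.
\end{lem}

\begin{proof}
Take a rooted tree-decomposition of $G$ with bags of size at most $k$. For
each vertex in $W$, mark one node whose bag contains it. Then mark the lowest
common ancestor of each pair of these nodes. At most $2|W|$ nodes are marked,
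and each component of the forest of unmarked nodes is adjacent to at most two
marked nodes. Let $Z$ be the union of the marked bags. For each component $C$
of $G-Z$, the nodes whose bags meet $C$ lie in one component of this forest.
Each neighbour of $C$ is in the bag of a marked node adjacent to that
component.
\end{proof}

\section{Lower Bounds}
\label{LowerBounds}

The following well-known example (see~\cite{EKKOS,WoodSurvey}) shows that the
number of colours in Theorem~\ref{Defective} is optimal. The same holds for
Theorem~\ref{Clustered} when $k\geq t-1$.

\begin{prop}
\label{Standard}
For all integers $t\geq2$ and $d\geq0$ there is a graph $G_t$ with
$\tw(G_t)\leq t-2$, and thus with no dominating $K_t$-model, such that every
colouring of $G_t$ with defect $d$ uses at least $t-1$ colours.
\end{prop}

\begin{proof}
Let $G_2:=K_1$. For $t\geq3$, let $G_t$ consist of $d+1$ disjoint copies of
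$G_{t-1}$ and one vertex $v$ adjacent to all other vertices. By induction,
$\tw(G_t)\leq t-2$. In a colouring with defect $d$, the colour of $v$ is
absent from some copy of $G_{t-1}$. By induction, that copy uses at least
$t-2$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exponential}]
Let $q:=\lfloor t/4\rfloor$ and $p:=1-2^{-27}$ and
$n:=\lfloor p^{-q/2}\rfloor$. Let $X$ and $Y$ be disjoint sets with $|X|=4t$
and $|Y|=n$. Form $G$ by including each edge between $X$ and $Y$ independently
with probability $\frac12$.

Suppose that $(T_1,\dots,T_t)$ is a dominating $K_t$-model in $G$. Since
$|X|\leq28q$, at least $q$ of $T_1,\dots,T_{2q}$ have at most $27$ vertices in
$X$. For $q<i\leq2q$, the set $T_{2i-1}\cup T_{2i}$ spans an edge and
therefore meets $Y$. So there are $q$ disjoint subsets of $X$, each of size at
most $27$, and $q$ vertices of $Y$ that each have a neighbour in each of these
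subsets. The probability that such a configuration exists is at most
\[
(q+1)^{4t}\,n^q\,p^{q^2}\leq(q+1)^{28q}\,p^{q^2/2},
\]
which tends to $0$ as $t\to\infty$. By symmetry, $|E(G)|\geq2tn$ with
probability at least $\frac12$. So for large $t$ we may fix $G$ with at least
$2tn$ edges and no dominating $K_t$-model.

A $(t-2)$-degenerate subgraph $D$ of $G$ has at most $t(n+4t)$ edges. Thus
$G-E(D)$ has at least $tn-4t^2$ edges, and some vertex of $X$ is incident with
at least $\frac n4-t$ of them. This quantity grows exponentially with $t$.
\end{proof}

\section{Structural Results I}
\label{StructureI}

This section shows that a graph with no dominating $K_t$-model has a vertex of
small degree or an edge whose ends both have bounded degree. The result
follows from Lemma~\ref{Main}, which is proved afterwards.

\begin{thm}
\label{Light}
For $t\geq2$, every non-empty graph $G$ with no dominating $K_t$-model has a
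vertex of degree at most $t-2$, or an edge whose ends both have degree at most
$2^t(t-2)!$.
\end{thm}

\begin{proof}
Suppose not. Let $d:=2^t(t-2)!$, let $X$ be the set of vertices of degree
greater than $d$, and let $Y:=V(G)\setminus X$. Then $Y$ is independent, so
each vertex in $Y$ has at least $t-1$ neighbours in $X$. By
Lemma~\ref{Average}, $d|X|<2^{t-2}|V(G)|$. Therefore
\[
|Y|=|V(G)|-|X|>(4(t-2)!-1)|X|\geq3(t-2)!\,|X|.
\]
Lemma~\ref{Main} with $s=t-1$ now gives a dominating $K_t$-model, which is a
contradiction.
\end{proof}

The proofs in~\cite{EKKOS,OOW,LW24} rest on showing that only $O(|X|)$
vertices have at least $s$ neighbours in a set $X$. They do so by viewing
these vertices as subdivided edges of a sparse graph on $X$. No such sparsity
is available here. Instead, we find one connected set that uses exactly one of
$s$ prescribed neighbours of many vertices, and apply induction inside its
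neighbourhood.

\begin{lem}
\label{Main}
Let $s\geq1$, and let $X$ and $Y$ be disjoint sets of vertices in a graph $G$,
such that each vertex in $Y$ has at least $s$ neighbours in $X$. If
$|Y|>3(s-1)!\,|X|$, then $G[X\cup Y]$ has a dominating $K_{s+1}$-model.
\end{lem}

\begin{proof}
Let $a_1:=0$, and let $a_s:=(s-1)(a_{s-1}+1)$ for $s\geq2$. Then
\[
a_s=\sum_{j=0}^{s-2}\frac{(s-1)!}{j!}<3(s-1)!.
\]
We prove the lemma under the weaker assumption $|Y|>a_s|X|$, by induction on
$s$. If $s=1$, then $Y\neq\emptyset$, so there is an edge between $X$ and $Y$.
Its ends form a dominating $K_2$-model.

Now let $s\geq2$. For each $y\in Y$, fix a set $e_y$ of exactly $s$ neighbours
of $y$ in $X$. Let $H$ be the bipartite subgraph of $G$ with vertex-set
$X\cup Y$ in which each $y\in Y$ has neighbourhood $e_y$. Some component of
$H$ satisfies the same strict inequality as $H$, so we may assume that $H$ is
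connected. Let $n:=|X|$. Since $Y\neq\emptyset$, we have $n\geq s\geq2$.

We order $X$ as $x_1,\dots,x_n$, with $x_1$ arbitrary. Given $x_1,\dots,x_i$
with $i<n$, define
\begin{align*}
A_i&:=\{x_1,\dots,x_i\},\\
Y_i&:=\{y\in Y:|e_y\cap A_i|=1\},\\
F_i&:=\textstyle\bigcup\{e_y\setminus A_i:y\in Y,\ e_y\cap A_i\neq\emptyset\}.
\end{align*}
Since $H$ is connected, $F_i\neq\emptyset$. For $x\in F_i$, let $d_i(x)$ be
the number of vertices $y\in Y_i$ with $x\in e_y$. Choose $x_{i+1}\in F_i$
with $d_i(x_{i+1})$ minimum.

A vertex $y\in Y$ is counted by $d_i(x_{i+1})$ if and only if $x_{i+1}$ is the
second element of $e_y$ in this ordering. Since $s\geq2$, this happens for
exactly one value of $i$. Hence
\[
\sum_{i=1}^{n-1}d_i(x_{i+1})=|Y|>a_sn.
\]
Fix $i$ with $d_i(x_{i+1})>a_s$. By the choice of $x_{i+1}$, we have
$d_i(x)>a_s$ for \emph{every} $x\in F_i$. For each $y\in Y_i$, exactly $s-1$
elements of $e_y$ are in $F_i$. Thus
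\begin{equation}
\label{Count}
(s-1)|Y_i|=\sum_{x\in F_i}d_i(x)>a_s|F_i|.
\end{equation}

For each $x\in F_i$, choose $y_x\in Y_i$ with $x\in e_{y_x}$, which is
possible since $d_i(x)>0$. Let $R:=\{y_x:x\in F_i\}$, and define
\[
T:=A_i\cup\{y\in Y:|e_y\cap A_i|\geq2\}\cup R,\qquad
X':=F_i,\qquad Y':=Y_i\setminus R.
\]
These three sets are pairwise disjoint.

We claim that $T$ is connected. For $1\leq j<i$, since $x_{j+1}\in F_j$, some
$e_y$ contains both $x_{j+1}$ and an element of $A_j$. Then
$|e_y\cap A_i|\geq2$, so $y\in T$. It follows that $A_i$ lies in one component
of $G[T]$. Every other vertex of $T$ has a neighbour in $A_i$, which proves
the claim.

Each $x\in X'$ is adjacent to $y_x\in T$, and each $y\in Y'$ has a neighbour
in $A_i\subseteq T$. So $T$ dominates $X'\cup Y'$. Each vertex in $Y'$ has at
least $s-1$ neighbours in $X'$, and by \eqref{Count},
\[
|Y'|\geq|Y_i|-|F_i|>\Big(\frac{a_s}{s-1}-1\Big)|X'|=a_{s-1}|X'|.
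\]
By induction, $G[X'\cup Y']$ has a dominating $K_s$-model. Placing $T$ in
front of it gives a dominating $K_{s+1}$-model in $G[X\cup Y]$.
\end{proof}

\section{Defective Colouring}
\label{ColouringI}

We now deduce the main results from Theorem~\ref{Light}, using the induction
of Edwards et al.~\cite{EKKOS}.

\begin{proof}[Proof of Theorem~\ref{EdgePartition}]
Let $d:=2^t(t-2)!$. By induction on $|V(G)|+|E(G)|$, we partition the edges of
$G$ into a $(t-2)$-degenerate spanning subgraph $D$ and a spanning subgraph
$B$ of maximum degree at most $d$. This is trivial if $G$ is empty. Otherwise
apply Theorem~\ref{Light}.

If some vertex $v$ has degree at most $t-2$, then take such a partition of
$G-v$. Add $v$ to both subgraphs, and put the edges incident with $v$ in $D$.
Then $D$ is still $(t-2)$-degenerate.

Otherwise there is an edge $vw$ whose ends have degree at most $d$ in $G$.
Take such a partition of $G-vw$, and put $vw$ in $B$. Only the degrees of $v$
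and $w$ change, and these are at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Defective}]
Let $D$ and $B$ be as above. Since $D$ is $(t-2)$-degenerate, it can be
properly coloured greedily from any lists of size $t-1$. Every monochromatic
edge of $G$ is then in $B$.
\end{proof}

Note that $B$ is chosen before the lists are known. So one subgraph of bounded
degree contains the monochromatic edges for every choice of lists.

\section{Structural Results II}
\label{StructureII}

This section constructs the partition used in the proof of
Theorem~\ref{Clustered}. Let $T$ be a rooted tree, and let $(B_x)_{x\in V(T)}$
be a partition of $V(G)$, whose parts we call \emph{bags}. Ancestors are
always proper. A neighbour $u$ of a vertex $v\in B_x$ is a \emph{remote
neighbour} of $v$ if $u\in B_y$ for some ancestor $y$ of $x$ other than its
parent.

\begin{thm}
\label{Partition}
For all integers $s\geq2$ and $k\geq1$ there exists $w\in\NN$ with the
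following property. For every non-empty graph $G$ with $\tw(G)<k$ and no
dominating $K_{s+1}$-model, there is a rooted tree $T$ in which each node has
at most $2^w$ children, and a partition $(B_x)_{x\in V(T)}$ of $V(G)$ into
bags of size at most $w$, such that:
\begin{enumerate}[(1)]
\item if an edge joins distinct bags $B_x$ and $B_y$, then one of $x,y$ is an
ancestor of the other,
\item each vertex has at most $s-1$ remote neighbours, and
\item if $y$ is a child of $x$, and $u\in B_x$ and $v\in B_y$ each have $s-1$
remote neighbours, then $u$ and $v$ are non-adjacent.
\end{enumerate}
\end{thm}

Properties (1) and (2) describe a clean $(s-1)$-quasi-tree-partition in the
sense of Liu and Wood~\cite{LW24}. We follow their idea of repeatedly adding
to a bounded set all vertices with at least $s$ neighbours in it, and then
splitting the enlarged set by separators. Property (3) is new. It comes from
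adding some further vertices at each step.

Fix $s\geq2$. For $S\subseteq V(G)$, let $P(S)$ be the set of vertices outside
$S$ with at least $s-1$ neighbours in $S$. Let $Q(S)$ be the set of vertices
in $P(S)$ that have at least $s$ neighbours in $S$ or have a neighbour in
$P(S)$. The set $P(S)$ can be arbitrarily large, but $Q(S)$ cannot.

\begin{lem}
\label{Closure}
If $s\geq2$ and $G$ has no dominating $K_{s+1}$-model, then
$|Q(S)|\leq9s^24^{|S|}$ for every $S\subseteq V(G)$.
\end{lem}

\begin{proof}
By Lemma~\ref{Biclique}, any $s$ vertices have fewer than $s$ common
neighbours. So at most $s2^{|S|}$ vertices have at least $s$ neighbours in
$S$.

Fix sets $X,X'\subseteq S$ of size $s-1$, possibly equal. Call an ordered pair
$(u,v)$ a \emph{link} if $uv$ is an edge of $G-S$ with $u$ adjacent to all of
$X$ and $v$ adjacent to all of $X'$. Suppose that
$(u_0,v_0),\dots,(u_{s-1},v_{s-1})$ are vertex-disjoint links.

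\textbf{Case 1.} $X=X'$: Write $X=\{x_1,\dots,x_{s-1}\}$. Then
\[
(\{x_1,u_1\},\dots,\{x_{s-1},u_{s-1}\},\{u_0\},\{v_0\})
\]
is a dominating $K_{s+1}$-model.

\textbf{Case 2.} $X\neq X'$: Choose $x'\in X'\setminus X$. The set
$\{x',u_0,v_0,v_1,\dots,v_{s-1}\}$ is connected, and it dominates
$X\cup\{u_1,\dots,u_{s-1}\}$. The latter set spans a copy of $K_{s-1,s-1}$,
which has a dominating $K_s$-model by Lemma~\ref{Biclique}. Again $G$ has a
dominating $K_{s+1}$-model.

Both cases are impossible. So a maximal family of vertex-disjoint links covers
fewer than $2s$ vertices, and every link contains one of them. A vertex $u$ is
the first entry of fewer than $s$ links, since the second entries are common
neighbours of $X'\cup\{u\}$. Similarly, $u$ is the second entry of fewer than
$s$ links. Hence there are at most $4s^2$ links, and they cover at most $8s^2$
vertices.

Each edge of $G[P(S)]$ gives a link for one of the at most $4^{|S|}$ choices
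of $(X,X')$. Thus $|Q(S)|\leq s2^{|S|}+8s^24^{|S|}\leq9s^24^{|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Partition}]
Let $w:=2k(2k+1+9s^216^k)$. We build $T$ from the root downwards. Each node
$x$ is created with a non-empty set $U_x\subseteq V(G)$ satisfying
$|N(U_x)|\leq2k$. This set will be the union of the bags at $x$ and its
descendants. For the root $r$, let $U_r:=V(G)$.

To process a node $x$, let $S_x:=N(U_x)$ and choose any $u_x\in U_x$. Apply
Lemma~\ref{Separate} to $G$ with $W:=S_x\cup Q(S_x)\cup\{u_x\}$, obtaining a
set $Z$. By Lemma~\ref{Closure}, $|Z|\leq w$. Let $B_x:=Z\cap U_x$. Then
\begin{equation}
\label{Absorb}
Q(S_x)\cap U_x\subseteq B_x.
\end{equation}
Since $N(U_x)\subseteq Z$, each component of $G[U_x\setminus Z]$ is a
component of $G-Z$. Its neighbourhood is therefore a subset of $Z$ of size at
most $2k$. Group these components according to their neighbourhoods. For each
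group, create a child $y$ of $x$, and let $U_y$ be the set of vertices in the
components of that group. Then $|N(U_y)|\leq2k$, and $x$ has at most $2^w$
children. The construction terminates, since $u_x\in B_x$.

No edge joins $U_y$ and $U_{y'}$ for distinct children $y,y'$ of a node. This
proves (1).

Vertices in $B_r$ have no remote neighbours. Let $y$ be a child of $x$, and
let $v\in B_y$. The remote neighbours of $v$ lie outside $U_x$, and hence in
$S_x$. Since $v\in U_x\setminus B_x$, \eqref{Absorb} gives $v\notin Q(S_x)$.
So $v$ has at most $s-1$ neighbours in $S_x$. This proves (2).

Suppose in addition that $u\in B_x$, and that $u$ and $v$ each have $s-1$
remote neighbours. The remote neighbours of $u$ also lie in $S_x$, so
$u,v\in P(S_x)$. Since $v\notin Q(S_x)$, the vertices $u$ and $v$ are
non-adjacent. This proves (3).
\end{proof}

\section{Clustered Colouring}
\label{ColouringII}

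\subsection{Bounded Tree-width}

\begin{proof}[Proof of Theorem~\ref{Clustered}]
If $t=2$ then $G$ has no edges. So assume that $s:=t-1\geq2$ and that $G$ is
non-empty. Let $w$, $T$ and $(B_x)_{x\in V(T)}$ be given by
Theorem~\ref{Partition}, and fix an ordering of each bag. Call a vertex
\emph{tight} if it has $s-1$ remote neighbours. Call a node of $T$ an
\emph{anchor} if its distance from the root is divisible by $2w$.

Given lists of size $s$, colour the root bag arbitrarily from its lists, and
then colour the other bags in order of distance from the root. Consider a
non-root node $x$. Let $z$ be the nearest ancestor of $x$ that is an anchor,
and let $j\in\{1,\dots,2w\}$ be the distance from $z$ to $x$. If $B_z$ has a
$\lceil j/2\rceil$-th vertex, then say that its colour is \emph{discouraged}
at $x$. Give each $v\in B_x$ a colour from its list that appears on none of
its remote neighbours. If $v$ is not tight, then also avoid the colour
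discouraged at $x$. By (2), at most $s-1$ colours are excluded in either case.

By (1), each monochromatic edge lies within a bag or joins the bags of a
parent and child. Let $M$ be a monochromatic component. The nodes whose bags
meet $M$ form a subtree $T_M$ of $T$. Moreover, for each edge $xy$ of $T_M$,
some edge of $M$ joins $B_x$ and $B_y$.

Suppose that $T_M$ contains a downward path $z_0,z_1,\dots,z_{2w}$ where $z_0$
is an anchor. Say the $i$-th vertex of $B_{z_0}$ is in $M$, so $i\leq w$. The
colour of $M$ is discouraged at both $z_{2i-1}$ and $z_{2i}$. Hence an edge of
$M$ between $B_{z_{2i-1}}$ and $B_{z_{2i}}$ has two tight ends, which
contradicts (3).

Among any $2w$ consecutive nodes of a downward path there is an anchor. So
every downward path in $T_M$ has fewer than $4w$ nodes. Therefore
$|V(T_M)|\leq2^{4w^2}$, and $|V(M)|\leq c:=w2^{4w^2}$.
\end{proof}

\subsection{Colouring Almost All Vertices}

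Duchet and Meyniel~\cite{DM} found complete minors by repeatedly deleting a
connected dominating set made of an independent set and a comparable number of
connecting vertices. When the independent set is replaced by a set with large
but bounded components, the connecting vertices become negligible.

\begin{lem}
\label{Peel}
Let $r\geq2$ and $\Delta,m\geq1$ be integers. Let $H$ be a graph with maximum
degree at most $\Delta$ and no dominating $K_r$-model. Then there are disjoint
sets $S,X\subseteq V(H)$ such that each component of $H[S]$ has at most
$\Delta m$ vertices, $|X|\leq2|V(H)|/m$, and $H-(S\cup X)$ has no dominating
$K_{r-1}$-model.
\end{lem}

\begin{proof}
Each model lies in one component, so we may assume that $H$ is connected. Let
$S$ be a maximal set such that each component of $H[S]$ has at most
$\Delta m$ vertices. If $S=V(H)$, then take $X:=\emptyset$. Otherwise, call a
component of $H[S]$ \emph{large} if it has at least $m$ vertices. By
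maximality, the components adjacent to a vertex $v\notin S$ have at least
$\Delta m$ vertices in total. So $v$ has a neighbour in a large component.

Let $H'$ be obtained from $H$ by contracting each component of $H[S]$ to a
vertex. Let $L$ be the set of vertices of $H'$ arising from large components,
so $1\leq|L|\leq|V(H)|/m$. We grow a connected set $A$ in $H'$, starting with
one vertex of $L$. While $L\not\subseteq A$, add to $A$ the vertices of a
shortest path from $A$ to $L\setminus A$. Let $v\in V(H)\setminus S$ be an
internal vertex of this path. Then $v$ has a neighbour in $L$. If that
neighbour is in $A$, then $v$ is the first internal vertex, and otherwise $v$
is the last. So each step adds at most two vertices of $V(H)\setminus S$.

Let $T$ be the connected set in $H$ corresponding to the final set $A$, and
let $X:=T\setminus S$. Then $|X|\leq2|L|\leq2|V(H)|/m$. Since $T$ contains
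every large component, it dominates $V(H)\setminus(S\cup X)$. Hence
$H-(S\cup X)$ has no dominating $K_{r-1}$-model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Almost}]
Let $n:=|V(G)|$ and $\Delta:=\lceil2^{t-1}/\epsilon\rceil$ and
$m:=\lceil4t/\epsilon\rceil$. By Lemma~\ref{Average}, at most $\epsilon n/2$
vertices have degree greater than $\Delta$. Discard them. Now apply
Lemma~\ref{Peel} to the remaining graph for $r=t,t-1,\dots,2$ in turn. Each
time, give $S$ a new colour, discard $X$, and continue without $S\cup X$. The
final graph has no dominating $K_1$-model, so it is empty. We have used at
most $t-1$ colours, with clustering $c:=\Delta m$. The number of discarded
vertices is at most $\epsilon n/2+2(t-1)n/m\leq\epsilon n$.
\end{proof}

\end{document}
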